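\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}

\title{Removable sets for harmonic maps\\ into pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\em Abstract --- We characterize the closed sets which are removable for harmonic maps into pseudo-Riemannian manifolds, with no assumption on the energy. For every target and every modulus of continuity they are the same as for harmonic functions. We then replace continuity by vanishing mean oscillation, and give a necessary and sufficient condition for a set to be removable for all targets. This condition differs from the linear one. In $\R^m$ it holds for every closed set of Hausdorff dimension less than $m-2$, and it fails for some compact sets of zero $(m-2)$-dimensional measure when $m\geq 3$.}

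\section*{Introduction}
Let $(\cN,h)$ be a smooth manifold of dimension $n\geq 1$ with a pseudo-Riemannian metric of class $\cC^2$ and of any signature. Let $\Omega$ be an open subset of $\R^m$, $m\geq 2$. A $\cC^2$ map $u:\Omega\to\cN$ is {\em harmonic} if, in local coordinates,
\begin{equation}\label{eq}
\Delta u+\Gamma(u)(\nabla u\otimes\nabla u)=0,
\end{equation}
where $\Gamma(u)(\nabla u\otimes\nabla u)^i:=\sum_{j,k}\Gamma^i_{jk}(u)\nabla u^j\cdot\nabla u^k$ and the $\Gamma^i_{jk}$ are the Christoffel symbols of $h$. H\'elein \cite{Helein} proved that a continuous map which is harmonic outside one point is harmonic everywhere. We determine which sets can replace the point, and how far continuity can be relaxed.

Throughout, $E$ is a relatively closed subset of $\Omega$. We call $E$ {\em removable} for a class of maps if, for every open $\Omega'\subset\Omega$, every map of that class on $\Omega'$ which is $\cC^2$ and harmonic on $\Omega'\setminus E$ agrees almost everywhere with a $\cC^2$ harmonic map on $\Omega'$. We write $\cM(E)$ for the set of nonzero finite positive measures with compact support in $E$, and $G$ for the fundamental solution of $-\Delta$. A {\em modulus} is a continuous increasing concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A continuous map is of class $\cC^\omega$ if locally, in charts, $|u(x)-u(y)|\leq C\omega(|x-y|)$.

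\begin{theo}\label{T1}
For every target $(\cN,h)$ and every modulus $\omega$ the following are equivalent:
\begin{itemize}
\item[(i)] $E$ is removable for harmonic maps of class $\cC^\omega$ into $(\cN,h)$;
\item[(ii)] $E$ is removable for harmonic functions of class $\cC^\omega$;
\item[(iii)] there is no $\mu\in\cM(E)$ such that $G*\mu$ is of class $\cC^\omega$.
\end{itemize}
\end{theo}
The linear theory \cite{Carleson,CarlesonBook,DM,NTV} then gives explicit criteria. Here $\cH^s$ denotes Hausdorff measure.

\begin{coro}\label{C1}
Let $(\cN,h)$ be any target.
\begin{itemize}
\item[(a)] $E$ is removable for continuous harmonic maps if and only if its compact subsets have capacity zero.
\item[(b)] For $0<\alpha<1$, $E$ is removable for $\cC^{0,\alpha}$ harmonic maps if and only if $\cH^{m-2+\alpha}(E)=0$.
\item[(c)] A compact set $E$ with $\cH^{m-1}(E)<\infty$ is removable for Lipschitz harmonic maps if and only if it is purely $(m-1)$-unrectifiable.
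\end{itemize}
\end{coro}

We now drop continuity. Fix a smooth embedding $\cN\subset\R^d$, unrelated to $h$. For a bounded measurable map $u:\Omega\to\R^d$ put
\[
\mo_u(r):=\sup_Q\ \inf_{y\in\R^d}\frac1{|Q|}\int_Q|u-y|,\qquad [u]_*:=\lim_{r\to0}\mo_u(r),
\]
where $Q\subset\Omega$ runs over the cubes parallel to the axes with side at most $r$. A map into $\cN$ is {\em of class VMO} if it takes its values in a compact subset of $\cN$ and $[u]_*=0$. This does not depend on the embedding, and every continuous map is locally of class VMO. For $\mu\in\cM(E)$ and $0<r<1$ put
\[
\theta_\mu(x,r):=\frac{\mu(B(x,r))}{r^{m-2}},\qquad
V_\mu(x,r):=1+\int_r^1\theta_\mu(x,t)\frac{dt}t,
\]
\[
\delta(\mu):=\limsup_{r\to0}\ \sup_{x\in\R^m}\frac{\theta_\mu(x,r)}{V_\mu(x,r)}.
\]
Finally let $\cT$ be the Clifton--Pohl torus \cite{ONeill}. This is the quotient of $\R^2\setminus\{0\}$ by $y\mapsto2y$, with the Lorentzian metric $2\,dy^1dy^2/|y|^2$.

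\begin{theo}\label{T2}
The following are equivalent:
\begin{itemize}
\item[(i)] $E$ is removable for VMO harmonic maps into every $(\cN,h)$;
\item[(ii)] $E$ is removable for VMO harmonic maps into $\cT$;
\item[(iii)] $\delta(\mu)>0$ for every $\mu\in\cM(E)$.
\end{itemize}
\end{theo}
This follows from a quantitative statement, in which the two halves match up to constant factors.

\begin{theo}\label{T3}
(a) For every compact $K\subset\cN$ there is $c_K>0$, independent of $\Omega$ and $E$, with the following property. If $u:\Omega\to K$ is measurable, is $\cC^2$ and harmonic on $\Omega\setminus E$, and satisfies
\begin{equation}\label{hyp}
[u]_*<c_K\,\delta(\mu)\quad\hbox{for all }\mu\in\cM(E),
\end{equation}
then $u$ agrees almost everywhere with a $\cC^2$ harmonic map on $\Omega$.

(b) Let $\mu\in\cM(E)$ and let $\Omega'$ be a bounded open set containing $\supp\mu$. There is a map $u:\Omega'\to\cT$, smooth and harmonic outside $\supp\mu$, with $[u]_*\leq C\delta(\mu)$, which does not agree almost everywhere with any $\cC^2$ harmonic map on $\Omega'$. Here $C$ depends only on $m$ and on the embedding of $\cT$.
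\end{theo}

\begin{coro}\label{C2}
(a) If $\dim_HE\leq s<m-2$, then (\ref{hyp}) holds as soon as $[u]_*<c_K(m-2-s)$.

(b) The conditions of Theorem \ref{T2} hold if $E$ is a countable union of sets of Hausdorff dimension less than $m-2$.

(c) They fail if $\cH^{m-2}(E)>0$.
\end{coro}
So for $m\geq3$ one may, in H\'elein's theorem, replace the point by any closed set of dimension less than $m-2$ and at the same time replace continuity by VMO. For $m=2$ even a point is not removable in VMO: the map given by a Dirac mass is a geometric form of Frehse's example \cite{Frehse}. We show in Section \ref{S5} that the factor $m-2-s$ has the right order. We also show there that some sets are removable for VMO harmonic functions but not for VMO harmonic maps, so that Theorem \ref{T1} does not extend to VMO. Theorem \ref{T2} concerns all targets together. A particular target may admit more removable sets, and we do not classify these.

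For Riemannian targets, points are removable when $m=2$ and the energy is finite \cite{SU}, and in higher dimensions when the energy is small \cite{Liao}. Certain rectifiable sets are treated under a small energy hypothesis in \cite{Mou}. Sets of capacity zero were studied by Eells and Polking \cite{EP} and by Meier \cite{Meier1,Meier2}. Since \cite{Meier1} deals with general quasilinear systems, we claim no novelty for Corollary \ref{C1}(a). The linear equivalence (ii)$\Leftrightarrow$(iii) in Theorem \ref{T1} is contained in \cite{Carleson} for H\"older moduli and in \cite{Volberg} for the Lipschitz modulus. Other related results assume that a weak form of the equation already holds across the singular set. Zhu \cite{Zhu} proves regularity theorems for pseudospheres and standard stationary Lorentzian targets. Smallness in BMO is used by Moser \cite{Moser} for spheres and by Appolloni and Sharp \cite{AS} for homogeneous Riemannian targets. He and Jiang \cite{HJ} treat $W^{1,m}$ solutions of general systems for $m\geq3$. Our results require no weak equation across $E$, no integrability of $\nabla u$ and no symmetry of the target.\\

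\noindent
{\em Comments on the proofs:} Theorem \ref{T1} uses the convex functions $\Lambda|y|^2\pm y^i$, as in \cite{Helein}, to reduce the question to subharmonic functions. These are handled by an obstacle problem (Lemma \ref{Lobs}), a method used for removable sets by Kilpel\"ainen and Zhong \cite{KZ}.

Theorem \ref{T3} needs a different argument, because the map does not stay in a chart. We mollify it at each dyadic scale and measure the failure of the inequality $|\Delta u|\leq\Lambda|\nabla u|^2$. The commutator which appears is of the type used in \cite{CET}. The main step (Theorem \ref{Tdef}) is to choose this defect so that it satisfies a closed quadratic inequality from one scale to the next, with no loss in the linear term. Theorem \ref{Tdy} turns that inequality into a recursion on dyadic cubes. If the solution of the recursion vanishes, the map is regular. Otherwise a construction in the manner of Frostman gives a measure on $E$ which contradicts (\ref{hyp}).

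\section{Preliminaries}
\subsection{Continuous weak solutions}
The next lemma is classical, see \cite[Chapters III and VI]{Giaquinta}. We recall the argument, which does not involve the signature.

\begin{lemm}\label{Lreg}
A continuous $W^{1,2}_{loc}$ map with values in a chart which solves (\ref{eq}) in the sense of distributions is $\cC^2$.
\end{lemm}
{\em Proof} --- Let $H$ be the harmonic function on a small ball $B_r$ with the boundary values of $u$. Testing (\ref{eq}) with $u-H$ and using the maximum principle, we get
\[
\int_{B_r}|\nabla(u-H)|^2\leq C\,\big(\mathrm{osc}_{B_r}u\big)\int_{B_r}|\nabla u|^2.
\]
The oscillation tends to $0$ with $r$, locally uniformly. Campanato's iteration therefore gives $\int_{B_r}|\nabla u|^2=O(r^{m-2+2\alpha})$ for every $\alpha<1$, so $u\in\cC^{0,\alpha}$. The right hand side above is then $O(r^{m-2+3\alpha})$. Taking $\alpha>2/3$, the same iteration for the mean oscillation of $\nabla u$ shows that $\nabla u$ is H\"older continuous. Schauder's estimates finish the proof. \bbox

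We shall also use the following fact. If $\gamma$ is a geodesic and $f$ is a real $\cC^2$ function, then $u=\gamma\circ f$ satisfies
\begin{equation}\label{geo}
\Delta u+\Gamma(u)(\nabla u\otimes\nabla u)=\gamma'(f)\,\Delta f.
\end{equation}

\subsection{Notations}
In this subsection and in Sections \ref{S3} to \ref{S6}, $C$ denotes a constant which depends only on $m$. Put $\ell_k:=2^{-k}$. Fix a radial function $\rho\geq0$ in $\cC_c^\infty(B(0,\frac1{10}))$ with integral $1$, and set
\[
\rho_k:=\ell_k^{-m}\rho(\cdot/\ell_k),\qquad \varphi_k:=\rho_k*\rho_{k+1}*\rho_{k+2}*\cdots.
\]
The infinite convolution converges as a probability measure, since the radii of the supports are summable. We have $\varphi_k=\rho_k*\varphi_{k+1}$, so $\varphi_k$ is smooth. It equals $\ell_k^{-m}\varphi_0(\cdot/\ell_k)$ and vanishes outside $B(0,\ell_k/5)$.

For a bounded measurable $v:\R^m\to\R^d$ we write $v_k:=\varphi_k*v$. Derivatives of $\varphi_k$ have integral zero, so for some $C_0=C_0(m)$,
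\begin{equation}\label{eps}
\ell_k|\nabla v_k|+\ell_k^2|\nabla^2v_k|+\ell_k^2|\Delta v_k|\leq\varepsilon_k:=C_0\mo_v(\ell_k).
\end{equation}
The sequence $\varepsilon_k$ is nonincreasing.

For bounded $g\geq0$ we use the maximal function of Peetre type
\[
M_kg(x):=\sup_{y\in\R^m}g(y)\exp(-|x-y|/\ell_k).
\]
The operator $M_k$ is monotone and subadditive, and
\begin{equation}\label{max}
g\leq M_{k+1}g\leq M_kg=M_kM_kg,\qquad M_kg(y)\leq\exp(|x-y|/\ell_k)\,M_kg(x).
\end{equation}

Let $\cD_k$ be the family of half-open dyadic cubes of side $\ell_k$. A dyadic cube $Q$ has side $\ell(Q)$, centre $x_Q$ and $2^m$ children. We put $g_Q(x):=\exp(-|x-x_Q|/\ell(Q))$. Then $M_kg_Q=g_Q$ for $Q\in\cD_k$, and $\sum_{Q\in\cD_k}g_Q\leq C$. For a function $\kappa\geq0$ on dyadic cubes we set
\[
S_\kappa(Q):=2^{2-m}\sum_{Q'\ \mathrm{child\ of}\ Q}\kappa(Q').
\]
This is at most $4$ times the largest of the $\kappa(Q')$.

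\section{An obstacle problem}
\begin{lemm}\label{Lobs}
Assume (iii) of Theorem \ref{T1}. Let $f$ be a real function of class $\cC^\omega$ on an open set $\Omega'\subset\Omega$ which is subharmonic on $\Omega'\setminus E$. Then $f$ is subharmonic on $\Omega'$.
\end{lemm}
{\em Proof} --- Suppose not. Then there is a ball $B=B(x_0,R)\Subset\Omega'$ such that $f$ exceeds, somewhere in $B$, the harmonic extension $H$ of $f|_{\partial B}$. For small $t>0$ the function $\psi:=(f-H-t)_+$ is nonzero and has compact support in $B$. We extend it by zero. It is subharmonic on $B\setminus E_0$, where $E_0:=E\cap\supp\psi$ is compact.

Choose $b$ so large that $\beta:=b(R^2-|x-x_0|^2)_+\geq\psi$. There is $L$ such that both $\psi$ and $\beta$ have modulus of continuity $L\omega$ on $\R^m$. Let $\mathcal F$ be the family of continuous functions $w$ on $\R^m$ which are superharmonic on $B$ and satisfy $\psi\leq w\leq\beta$. It contains $\beta$. Put $v:=\inf_{w\in\mathcal F}w$.

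Let $w\in\mathcal F$, $z\in\R^m$ and $\tau>L\omega(|z|)$. We claim that
\[
\widetilde w:=\min\big(\beta,\,w(\cdot+z)+\tau\big)\in\mathcal F.
\]
Clearly $\psi\leq\widetilde w\leq\beta$. Let $x\in B$. If $x+z\in B$, then near $x$ the function $\widetilde w$ is the minimum of two superharmonic functions. If $x+z\notin B$, then $\beta(x)\leq L\omega(|z|)<\tau$, so $\widetilde w=\beta$ near $x$. This proves the claim.

It follows that $v(x)\leq v(x+z)+L\omega(|z|)$ for all $x,z$, so $v$ is of class $\cC^\omega$. The mean value inequality passes to the infimum, hence $v\in\mathcal F$. If $B'\Subset B\setminus E_0$ is a ball, the harmonic replacement of $v$ in $B'$ still lies above $\psi$. It thus belongs to $\mathcal F$ and equals $v$. So $v$ is harmonic on $B\setminus E_0$.

The positive measure $\mu:=-\Delta v$ on $B$ is therefore supported in $E_0$. It is nonzero, because $v$ vanishes on $\partial B$ and $v\geq\psi$. Its potential is smooth outside $E_0$ and differs from $v$ on $B$ by a harmonic function. Hence $G*\mu$ is of class $\cC^\omega$, which contradicts (iii). \bbox

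\section{The defect of the mollified map}\label{S3}
\begin{theo}\label{Tdef}
There are $\varepsilon,C_1>0$, depending only on $m$, with the following property. Let $v:\R^m\to\R^d$ be bounded and measurable, and assume that $\varepsilon_{k_0-1}\leq\varepsilon$ in (\ref{eps}). Then there are continuous functions $e_k$ on $\R^m$, $k\geq k_0$, such that
\begin{equation}\label{rec}
0\leq e_k\leq\varepsilon_k,\qquad e_k\leq4\rho_k*e_{k+1}+C_1(M_ke_{k+1})^2,
\end{equation}
and moreover:
\begin{itemize}
\item[(a)] if $v$ is $\cC^2$ and $|\Delta v|\leq|\nabla v|^2$ near a compact set $Z$, then $\sup_Ze_k=O(\ell_k^4)$;
\item[(b)] if $W$ is a ball and $\sup_WM_ke_{k+1}=O(\ell_k^3)$, then $v$ agrees almost everywhere on $W$ with a $\cC^1$ map, and $\Delta v\in L^\infty(W)$.
\end{itemize}
\end{theo}
{\em Proof} --- The constants $C$ below do not depend on $\varepsilon$. Define
\[
b_k:=\ell_k|\nabla v_k|,\qquad f_k:=\ell_k^2|\Delta v_k|,\qquad
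a_k:=\ell_{k-1}^2|\nabla^2v_{k-1}|+\frac{b_k^2}\varepsilon,
\]
\[
A_k:=M_ka_k,\qquad e_k:=\big(f_k-b_k^2-A_k^2\big)_+.
\]
By (\ref{eps}) we have $b_k\leq\varepsilon$, $A_k\leq2\varepsilon$ and $e_k\leq\varepsilon_k$. We also write
\[
B_k:=M_ka_{k+1},\qquad F_k:=M_kf_{k+1},\qquad X_k:=M_ke_{k+1}.
\]
These functions are bounded, and $a_{k+1}\leq A_{k+1}\leq B_k$.\\

\noindent
{\em Step 1 --- passing to the finer scale.} Since $\rho$ is radial, $\chi:=G-G*\rho$ vanishes outside $B(0,\frac1{10})$, and $\chi\in W^{1,1}$. With $\chi_k:=\ell_k^{2-m}\chi(\cdot/\ell_k)$, the relation $v_k=\rho_k*v_{k+1}$ gives
\[
v_{k+1}-v_k=-\chi_k*\Delta v_{k+1},\qquad v_k-v_{k-1}=-\chi_{k-1}*\rho_k*\Delta v_{k+1}.
\]
We put one derivative on $\chi_k$ in the first identity and two on $\rho_k$ in the second. All kernels are supported in $B(0,\ell_k)$, so
\begin{equation}\label{inc}
\ell_k|\nabla v_{k+1}-\nabla v_k|+\ell_k^2|\nabla^2v_k-\nabla^2v_{k-1}|\leq CF_k.
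\end{equation}
In particular $|b_{k+1}-b_k/2|\leq CF_k$, whence $b_{k+1}^2\leq b_k^2/4+C\varepsilon F_k$. Together with the second term of (\ref{inc}) this gives $a_{k+1}\leq a_k/4+CF_k$. On the other hand, by the definition of $e_{k+1}$,
\begin{equation}\label{fk}
f_{k+1}\leq e_{k+1}+b_{k+1}^2+A_{k+1}^2\leq e_{k+1}+3\varepsilon B_k.
\end{equation}
Applying $M_k$ to these two inequalities, we find
\[
B_k\leq\tfrac14A_k+CF_k,\qquad F_k\leq X_k+3\varepsilon B_k.
\]
We require $3C\varepsilon\leq1/6$ for this constant $C$. Then
\begin{equation}\label{BF}
B_k\leq\tfrac3{10}A_k+CX_k,\qquad F_k\leq\varepsilon A_k+2X_k.
\end{equation}

\noindent
{\em Step 2 --- passing to the coarser scale.} Since $\nabla v_k=\rho_k*\nabla v_{k+1}$,
\[
4\rho_k*b_{k+1}^2(x)=b_k(x)^2+\int\rho_k(x-y)\,\ell_k^2|\nabla v_{k+1}(y)-\nabla v_k(x)|^2dy.
\]
Recall that $\ell_k^2|\nabla^2v_k|\leq a_{k+1}$. For $|y-x|\leq\ell_k/10$, (\ref{inc}) and (\ref{max}) thus give
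\[
\ell_k|\nabla v_{k+1}(y)-\nabla v_k(x)|\leq CF_k(x)+\tfrac1{10}\exp(\tfrac1{10})B_k(x).
\]
Also $\rho_k*A_{k+1}^2\leq\exp(\frac15)B_k^2$ by (\ref{max}). Now $f_k\leq4\rho_k*f_{k+1}$, so the first inequality of (\ref{fk}) yields
\[
f_k\leq4\rho_k*e_{k+1}+b_k^2+\big(4+\tfrac1{50}\big)\exp(\tfrac15)B_k^2+CF_k^2.
\]
The coefficient of $B_k^2$ is less than $5$. By (\ref{BF}),
\[
f_k-b_k^2\leq4\rho_k*e_{k+1}+\big(\tfrac9{10}+C\varepsilon^2\big)A_k^2+CX_k^2.
\]
We fix $\varepsilon$ so that in addition $C\varepsilon^2\leq1/10$. This proves (\ref{rec}).\\

\noindent
{\em Step 3 --- proof of (a) and (b).} In case (a), $\nabla v$ is Lipschitz near $Z$. For large $k$ we have, uniformly on $Z$,
\[
|\Delta v_k|\leq\varphi_k*|\nabla v|^2=|\nabla v_k|^2+O(\ell_k^2).
\]
Hence $e_k=O(\ell_k^4)$ on $Z$.

In case (b), (\ref{BF}) gives $A_{k+1}\leq\frac3{10}A_k+O(8^{-k})$ on $W$. So $A_k$ and $F_k$ are $O((3/10)^k)$ there. By (\ref{inc}), $|\nabla v_{k+1}-\nabla v_k|=O((3/5)^k)$, and $\nabla v_k$ converges uniformly on $W$. Moreover
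\[
|\Delta v_k|\leq|\nabla v_k|^2+4^k(e_k+A_k^2)
\]
is bounded on $W$ independently of $k$. Since $v_k\to v$ in $L^1_{loc}$, (b) follows. \bbox

\section{A dyadic recursion}
\begin{theo}\label{Tdy}
There are $\varepsilon',C_2>0$, depending only on $m$, with the following property. Let $(\varepsilon_k)_{k\geq k_0}$ be nonincreasing with $\varepsilon_{k_0}\leq\varepsilon'$, and let the continuous functions $e_k$ satisfy (\ref{rec}). Then there are numbers $\kappa(Q)\geq0$, for $Q\in\cD_k$ and $k\geq k_0$, such that
\begin{itemize}
\item[(a)] $\kappa(Q)\leq C_2\varepsilon_k$ and $\kappa(Q)\leq S_\kappa(Q)+S_\kappa(Q)^2$;
\item[(b)] $e_k\leq C_2\sum_{Q\in\cD_k}\kappa(Q)g_Q$;
\item[(c)] $\kappa(Q)=0$ if $\sup_Qe_j=O(\ell_j^4)$ as $j\to\infty$.
\end{itemize}
\end{theo}
{\em Proof} --- {\em Step 1 --- a family of profiles.} To avoid losing a constant at each scale, we enlarge the family of the $g_Q$ to one which is stable under convolution. For $Q\in\cD_k$ let $\cP'(Q)$ be the convex hull of the functions
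\[
2^{m(j-k)}\rho_k*\cdots*\rho_{j-1}*g_R,\qquad j>k,\quad R\in\cD_j,\quad R\subset Q,
\]
and let $\cP(Q)$ be the convex hull of $\cP'(Q)\cup\{g_Q\}$. If $Q'$ is a child of $Q$ and $p\in\cP(Q')$, then $2^m\rho_k*p\in\cP'(Q)$. We claim that, for some $C_3=C_3(m)\geq1$,
\begin{equation}\label{prof}
q\leq C_3\,g_Q^{3/2}\quad\hbox{for }q\in\cP'(Q),\qquad p\leq C_3\,g_Q\quad\hbox{for }p\in\cP(Q).
\end{equation}
Indeed $\rho_k*\cdots*\rho_{j-1}$ is bounded by $C\ell_k^{-m}$ and supported in $B(0,\ell_k)$. So at a point $x$ each generator of $\cP'(Q)$ is at most $C\ell_j^{-m}\int_{B(x,\ell_k)}g_R$. On $B(x,\ell_k)$ we have $g_R^{3/4}\leq Cg_Q(x)^{3/2}$, because $\ell_j\leq\ell_k/2$. Since $\int g_R^{1/4}=C\ell_j^m$, (\ref{prof}) follows.\\

\noindent
{\em Step 2 --- induction on the scale.} We use two constants $A,L\geq1$. They and $\varepsilon'$ will be chosen in the order $A$, $L$, $\varepsilon'$, with $L\geq\exp\sqrt m$. Fix $J>k_0$. Put $\lambda(Q):=\exp(\sqrt m)\sup_Qe_J$ for $Q\in\cD_J$, and then
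\begin{equation}\label{lam}
\lambda(Q):=\min\big(L\varepsilon_k,\ S_\lambda(Q)+AS_\lambda(Q)^2\big),\qquad Q\in\cD_k,\quad k_0\leq k<J.
\end{equation}
We abbreviate $S=S_\lambda$ and note that $S(Q)\leq4L\varepsilon_k$ for $Q\in\cD_k$. We prove by downward induction on $k$ that
\begin{equation}\label{ind}
e_k\leq\sum_{Q\in\cD_k}\lambda(Q)p_Q\quad\hbox{for some }p_Q\in\cP(Q).
\end{equation}
For $k=J$ take $p_Q=g_Q$. Assume (\ref{ind}) at level $k+1$. Grouping the children of each cube, we get
\[
4\rho_k*e_{k+1}\leq\sum_{Q\in\cD_k}S(Q)q_Q\quad\hbox{with }q_Q\in\cP'(Q).
\]
By (\ref{prof}) we also have $e_{k+1}\leq C\sum_{Q\in\cD_k}S(Q)g_Q$, and the same bound holds for $M_ke_{k+1}$. The Cauchy--Schwarz inequality gives
\[
C_1(M_ke_{k+1})^2\leq A\sum_{Q\in\cD_k}S(Q)^2g_Q
\]
for a constant $A=A(m)$, which we now fix. Put $t_Q:=S(Q)q_Q+AS(Q)^2g_Q$. By (\ref{rec}),
\[
e_k\leq\min\Big(\varepsilon_k,\sum_{Q\in\cD_k}t_Q\Big)\leq\sum_{Q\in\cD_k}\min(\varepsilon_k,t_Q).
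\]
If $\lambda(Q)=S(Q)+AS(Q)^2$, then $t_Q=\lambda(Q)p_Q$ with $p_Q\in\cP(Q)$. Otherwise $\lambda(Q)=L\varepsilon_k$. In that case we use (\ref{prof}) and $\min(s,t)\leq s^{1/3}t^{2/3}$ to get
\[
\min(\varepsilon_k,t_Q)\leq\big((4C_3L)^{2/3}+16AL^2\varepsilon'\big)\,\varepsilon_k\,g_Q.
\]
Choose $L$ with $(4C_3L)^{2/3}\leq L/2$, and then $\varepsilon':=1/(32AL)$. The right hand side is now at most $\lambda(Q)g_Q$. This proves (\ref{ind}).\\

\noindent
{\em Step 3 --- conclusion.} By a diagonal argument the numbers $\lambda(Q)$ converge, for every $Q$, along a sequence $J\to\infty$. Let $\kappa(Q)$ be $A$ times the limit. Then (a) follows from (\ref{lam}), and (b) follows from (\ref{ind}) and (\ref{prof}) by dominated convergence. Finally $AS(Q)\leq4AL\varepsilon'=1/8$, so $\lambda(Q)$ is at most $5$ times the largest value of $\lambda$ on the children of $Q$. Thus $\lambda(Q)\leq C\,5^{J-k}\sup_Qe_J$ for $Q\in\cD_k$, which gives (c). \bbox

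\section{Some results on the index $\delta$}\label{S5}
Restricting the integral in $V_\mu$ to $(r,2r)$ shows that we always have
\begin{equation}\label{dbound}
\delta(\mu)\leq2^{m-1}.
\end{equation}

\begin{lemm}\label{Lmeas}
Let $Q_0$ be a dyadic cube with $\overline{Q_0}\subset\Omega$. Let $\kappa\geq0$ be defined on its dyadic subcubes, with $\kappa(Q_0)>0$ and with $\kappa(Q)=0$ whenever $\overline Q\cap E=\emptyset$. Assume that
\begin{equation}\label{sub}
\kappa(Q)\leq(1+\kappa(Q))\,S_\kappa(Q)\quad\hbox{for all }Q\subset Q_0.
\end{equation}
Then there is $\mu\in\cM(E)$ with
\[
\delta(\mu)\leq C\limsup_{k\to\infty}\ \max_{Q\in\cD_k,\,Q\subset Q_0}\kappa(Q).
\]
\end{lemm}
{\em Proof} --- By (\ref{sub}), a cube with $\kappa>0$ has a child with $\kappa>0$. Passing to a descendant of $Q_0$, we may assume that $2c\,\ell(Q_0)\leq1$, where $c:=1+\sqrt m$.

Give $Q_0$ the mass $w(Q_0):=\kappa(Q_0)\ell(Q_0)^{m-2}$, and share the mass $w(Q)$ of each cube among its children in proportion to $\kappa$. The measures which put the mass $w(Q)$ at $x_Q$, for $Q\in\cD_k$, converge weakly to some $\mu\in\cM(E)$. We have $w(Q)\leq\mu(\overline Q)$. For each $k$, the measure of an open ball is at most the total mass of the cubes of $\cD_k$ which meet it.

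Put $t(Q):=\ell(Q)^{2-m}w(Q)$. If $Q'$ is a child of $Q$ with $w(Q')>0$, then by (\ref{sub})
\[
\frac{t(Q')}{\kappa(Q')}=\frac{t(Q)}{S_\kappa(Q)}\leq\frac{t(Q)}{\kappa(Q)}+t(Q).
\]
Since $t(Q_0)=\kappa(Q_0)$, we obtain
\begin{equation}\label{tQ}
t(Q)\leq\kappa(Q)\Big(1+\sum_{Q\subsetneq R\subset Q_0}t(R)\Big).
\end{equation}
Let $x\in\R^m$, let $r$ be small, and choose $k$ with $r\leq\ell_k<2r$. At most $3^m$ cubes $Q\in\cD_k$ meet $B(x,r)$. For such a cube, each $R$ in (\ref{tQ}) satisfies $\overline R\subset B(x,c\,\ell(R))$, so
\[
t(R)\leq C\int_{c\ell(R)}^{2c\ell(R)}\theta_\mu(x,s)\frac{ds}s.
\]
These intervals do not overlap and lie in $[r,1]$. Hence $t(Q)\leq C\kappa(Q)V_\mu(x,r)$. Summing over these cubes $Q$, we get $\theta_\mu(x,r)\leq CV_\mu(x,r)\max_{\cD_k}\kappa$. \bbox

\begin{lemm}\label{Ldim}
(a) A measure $\mu\in\cM(E)$ vanishes on every set of Hausdorff dimension less than $m-2-\delta(\mu)$.

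(b) If $\cH^{m-2}(E)>0$, there is $\mu\in\cM(E)$ with $\delta(\mu)=0$.
\end{lemm}
{\em Proof} --- (a) Let $\eta>\delta(\mu)$. There is $r_0$ such that $\theta_\mu\leq\eta V_\mu$ for all $x$ and all $r\leq r_0$. Since $-r\partial_rV_\mu=\theta_\mu$ for almost every $r$, we get $V_\mu(x,r)=O(r^{-\eta})$. So $\mu(B(x,r))=O(r^{m-2-\eta})$ uniformly in $x$, and (a) follows.

(b) Frostman's lemma gives $\nu\in\cM(E)$ with $\theta_\nu\leq1$. Take a dyadic cube $Q_0$ with $\overline{Q_0}\subset\Omega$ and $\nu(Q_0)>0$. For dyadic $Q\subset Q_0$ set
\[
\theta(Q):=\ell(Q)^{2-m}\nu(Q)\leq C,\qquad V(Q):=\sum_{Q\subsetneq R\subset Q_0}\theta(R).
\]
As $Q$ shrinks to a point of $Q_0$, either $V(Q)\to\infty$ or $\theta(Q)\to0$. In both cases $\theta(Q)(1+V(Q))^{-1/2}\to0$. By Egorov's theorem the convergence is uniform on a Borel set $Z\subset Q_0$ with $\nu(Z)>0$. Put $z(Q):=\nu(Q\cap Z)/\nu(Q)$, with $z(Q):=0$ if $\nu(Q)=0$, and
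\[
\Phi(z,V):=\frac{z^2}{1+\sqrt{1+Vz^2}},\qquad \kappa(Q):=\theta(Q)\,\Phi(z(Q),V(Q)).
\]
The function $\Phi$ is convex in $z$, since it equals $(\sqrt{1+Vz^2}-1)/V$ for $V>0$. For $0<z\leq1$ it satisfies $\Phi\leq(1+V)^{-1/2}$ and $\partial_V(1/\Phi)\leq1$. By Jensen's inequality,
\[
S_\kappa(Q)\geq\theta(Q)\,\Phi\big(z(Q),V(Q)+\theta(Q)\big).
\]
If $\kappa(Q)>0$ this gives $1/S_\kappa(Q)\leq1/\kappa(Q)+1$, which is (\ref{sub}). We have $\kappa(Q_0)>0$, and $\kappa(Q)=0$ unless $Q$ meets $Z\cap E$. Hence $\max_{\cD_k}\kappa\to0$, and Lemma \ref{Lmeas} applies. \bbox

\noindent
{\bf Remark} --- Let $m\geq3$. Consider the corner Cantor set $E$ whose $j$-th generation consists of $2^{mj}$ cubes of side $s_j$, with its natural probability measure $\mu$.

First let $s_j=2^{-mj/s}$ with $m-\frac52\leq s<m-2$. Then $\mu(B(x,r))$ is comparable to $r^s$ for $x\in E$ and $r\leq1$, uniformly in $s$. Integrating, we find $\delta(\mu)\leq C(m-2-s)$. By Theorem \ref{T3}(b), the threshold in Corollary \ref{C2}(a) has the optimal order as $s\to m-2$.

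Next let $j\,s_j^{m-2}=2^{-mj}$ for $j\geq1$. Then $\cH^{m-2}(E)=0$, and $\theta_\mu(x,r)$ is comparable to $\log(1/r)$ for $x\in E$ and small $r$. Within distance $r$ of $E$, $V_\mu(x,r)$ is comparable to $\log^2(1/r)$. So $\delta(\mu)=0$, and $E$ is not removable for VMO harmonic maps into $\cT$. Yet $E$ is removable for harmonic functions $f$ in BMO. Indeed, take a partition of unity $(\zeta_i)$ as in \cite{HP} attached to a cover of $E$ by dyadic cubes $Q_i$, and subtract a suitable mean of $f$ in each term. For a test function $\zeta$ this gives $\int f\Delta\zeta=\sum_i\int f\Delta(\zeta\zeta_i)=O(\sum_i\ell(Q_i)^{m-2})$, which is arbitrarily small.

\section{Singular maps into the Clifton--Pohl torus}\label{S6}
\begin{lemm}\label{Llog}
Let $\mu\in\cM(E)$ and let $\Omega'$ be a bounded open set. If the constant $b$ is large enough, then $U:=b+G*\mu$ is bounded below by a positive constant on $\Omega'$, and $[\log U]_*\leq C\delta(\mu)$ there.
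\end{lemm}
Here $[\,\cdot\,]_*$ is defined for integrable functions by the same formula as before.\\

\noindent
{\em Proof} --- On bounded sets, $G*\mu(y)$ differs by a bounded function from a positive multiple of $\int_0^2\mu(B(y,t))t^{1-m}dt$. If $y\in B(x,r)$ and $t\geq r$, then $B(x,t)\subset B(y,2t)$. So for large $b$,
\begin{equation}\label{low}
V_\mu(x,r)\leq C\,U(y)\quad\hbox{for all }y\in B(x,r)\cap\Omega',\quad 0<r<1.
\end{equation}
Let $\eta>\delta(\mu)$. As $r\to0$ we have, uniformly in $x$,
\begin{align*}
\frac1{r^m}\int_{B(x,r)}|\nabla U|&\leq C\int\max(r,|x-z|)^{1-m}d\mu(z)\\
&\leq C\int_r^\infty\frac{\mu(B(x,t))}{t^m}\,dt\leq\frac{C\eta}r\,V_\mu(x,r)+O(1).
\end{align*}
In the last step we used that $V_\mu(x,\cdot)$ is nonincreasing. Let $Q\subset\Omega'$ be a cube with centre $x$ and diameter $r$. By (\ref{low}) and Poincar\'e's inequality, the mean oscillation of $\log U$ on $Q$ is at most $C\eta+O(r)$. \bbox

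\noindent
{\em Proof of Theorem \ref{T3}(b)} --- The only nonzero Christoffel symbols of $\cT$ are $\Gamma^i_{ii}=-2y^i/|y|^2$, $i=1,2$. Hence $\gamma(t):=(1/t,0)$, $t>0$, is a geodesic. In $\cT$ we have $\gamma(t)=\sigma(\log t)$, where $\sigma(s):=(\exp(-s),0)$ is a smooth parametrization of an embedded circle, with period $\log2$. Put
\[
u:=\gamma(U)=\sigma(\log U),
\]
with any value on the null set where $U=\infty$. By (\ref{geo}), $u$ is harmonic outside $\supp\mu$. Since $\sigma$ is Lipschitz, Lemma \ref{Llog} gives the bound on $[u]_*$.

Suppose that $u$ agrees almost everywhere with a $\cC^2$ harmonic map. That map takes its values in the circle $\sigma(\R)$, so on any ball in $\Omega'$ it equals $\sigma(f)$ for some $f\in\cC^2$. The $W^{1,1}_{loc}$ function $\log U-f$ takes its values in $(\log2)\mathbb Z$ and is therefore constant. Thus $U$ agrees almost everywhere with a $\cC^2$ function, and (\ref{geo}) gives $\Delta U=0$ on $\Omega'$. This contradicts $\mu\neq0$. \bbox

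\section{The proofs of the main theorems}
\subsection{Continuous maps}
{\em Proof of Theorem \ref{T1}} --- Assume (i), and let $f$ be a $\cC^\omega$ function which is harmonic outside $E$. Let $\gamma$ be a nonconstant embedded geodesic arc, defined near $0$. Near any point $a$, the map $\gamma(f-f(a))$ is of class $\cC^\omega$ and harmonic outside $E$. By (i) it is $\cC^2$ and harmonic. So $f$ is $\cC^2$, and $\Delta f=0$ by (\ref{geo}). This proves (ii). Clearly (ii) implies (iii).

Assume (iii). Then $|E|=0$, since Lebesgue measure on a compact set has a Lipschitz potential. Let $u$ be of class $\cC^\omega$ and harmonic outside $E$, and let $a$ be a point of its domain. Choose a chart centred at $u(a)$ and $\Lambda\geq1$ such that $|\Gamma(y)(\xi\otimes\xi)|\leq\Lambda|\xi|^2$ in this chart. Choose a ball $B$ around $a$ on which $|u|\leq1/(4n\Lambda)$. On $B\setminus E$,
\[
|\Delta u|\leq\Lambda|\nabla u|^2,\qquad \Delta|u|^2=2|\nabla u|^2+2\langle u,\Delta u\rangle\geq|\nabla u|^2.
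\]
So the $\cC^\omega$ functions $\Lambda|u|^2\pm u^i$ are subharmonic on $B\setminus E$. By Lemma \ref{Lobs} they are subharmonic on $B$. Locally bounded subharmonic functions belong to $W^{1,2}_{loc}$. Hence $u\in W^{1,2}_{loc}(B)$, and the $\Delta u^i$ are Radon measures with
\begin{equation}\label{dom}
|\Delta u^i|\leq\Lambda\,\Delta|u|^2.
\end{equation}
The identity $\Delta|u|^2=2|\nabla u|^2+2\sum_iu^i\Delta u^i$ holds between measures on $B$. To see this, test $\Delta u^i$ with mollifications of $u^i\zeta$, where $\zeta\in\cC_c^\infty(B)$; they converge uniformly and in $W^{1,2}$.

Let $\nu\geq0$ be the restriction of $\Delta|u|^2$ to $E$. Since $|E|=0$, the identity and (\ref{dom}) give
\[
\nu\leq2n\Lambda\,\big(\sup_B|u|\big)\,\nu\leq\nu/2.
\]
So $\nu=0$, and by (\ref{dom}) no $\Delta u^i$ charges $E$. Therefore (\ref{eq}) holds on $B$ in the sense of distributions, and Lemma \ref{Lreg} gives (i). \bbox

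\noindent
{\em Proof of Corollary \ref{C1}} --- Sets of capacity zero are removable for bounded harmonic functions, and a compact set of positive capacity carries a nonzero measure with continuous potential \cite{CarlesonBook}. Such a potential is of class $\cC^\omega$ for some $\omega$, and so is any continuous map near a given point. This gives (a). Statements (b) and (c) are known for harmonic functions: (b) is due to Carleson \cite{Carleson}, and (c) to David and Mattila \cite{DM} for $m=2$ and to Nazarov, Tolsa and Volberg \cite{NTV} in general. The notion of removability used there is implied by (ii) and implies (iii), so Theorem \ref{T1} applies. \bbox

\subsection{Maps of small mean oscillation}
{\em Proof of Theorem \ref{T3}(a)} --- We may assume that $E\neq\emptyset$. Then $[u]_*<2^{m-1}c_K$ by (\ref{hyp}) and (\ref{dbound}). Also $|E|=0$, since otherwise Lebesgue measure on a compact subset of $E$ would be an element of $\cM(E)$ with $\delta=0$.

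We view $u$ as a map into $\R^d$. By (\ref{eq}) and the compactness of $K$, there is $\Lambda>0$, depending only on $K$, $h$ and the embedding, such that $|\Delta u|\leq\Lambda|\nabla u|^2$ on $\Omega\setminus E$. Let $P\Subset\Omega$ be an open cube parallel to the axes. Put $v:=\Lambda u$ on $P$, so that
\[
|\Delta v|\leq|\nabla v|^2\quad\hbox{on }P\setminus E,
\]
and extend $v$ to $\R^m$ by repeated even reflections in the faces of $P$. These reflections fold a small cube into a cube of the same size in $\overline P$, with multiplicity at most $2^m$. Hence $\mo_v(r)\leq2^m\Lambda\mo_u(r)$ for small $r$, and
\[
\lim_{k\to\infty}\varepsilon_k\leq2^mC_0\Lambda[u]_*.
\]
If $c_K$ is small, this limit is less than $\min(\varepsilon,\varepsilon')$. Theorems \ref{Tdef} and \ref{Tdy} then apply for some $k_0$, and provide functions $e_k$ and numbers $\kappa(Q)$.

We claim that $\kappa(Q_0)=0$ whenever $\overline{Q_0}\subset P$. Suppose not. By Theorems \ref{Tdef}(a) and \ref{Tdy}(c), $\kappa$ vanishes on the subcubes of $Q_0$ whose closure misses $E$. The inequality $\kappa\leq S_\kappa+S_\kappa^2$ implies (\ref{sub}), as one sees by separating the cases $\kappa\leq S_\kappa$ and $\kappa>S_\kappa$. Lemma \ref{Lmeas} and Theorem \ref{Tdy}(a) give $\mu\in\cM(E)$ with
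\[
\delta(\mu)\leq C_4\Lambda[u]_*,
\]
where $C_4=C_4(m)$. This contradicts (\ref{hyp}) if $c_K\leq1/(C_4\Lambda)$, and the claim follows.

Let $W\Subset P$ be a ball. By the claim and Theorem \ref{Tdy}(b), uniformly for $x\in W$,
\[
M_ke_{k+1}(x)\leq C_2^2\,\varepsilon'\sum_{Q\in\cD_{k+1},\ \overline Q\not\subset P}\exp(-|x-x_Q|/\ell_k)=O(\ell_k^3).
\]
By Theorem \ref{Tdef}(b), $u$ agrees almost everywhere on $W$ with a $\cC^1$ map whose Laplacian is bounded. This map takes its values in $K$ and equals $u$ on $W\setminus E$. In a chart of $\cN$ its components are locally smooth functions of the coordinates of $\R^d$, so they too have locally bounded Laplacians. Since $|E|=0$, equation (\ref{eq}) holds almost everywhere, and hence in the sense of distributions. By Lemma \ref{Lreg} the map is $\cC^2$ and harmonic on $W$. Such balls $W$ cover $\Omega$. \bbox

\noindent
{\em Proof of Theorem \ref{T2}} --- It is clear that (i) implies (ii). Theorem \ref{T3}(b) shows that (ii) implies (iii). Theorem \ref{T3}(a), applied on $\Omega'$ with $[u]_*=0$, shows that (iii) implies (i). \bbox

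\noindent
{\em Proof of Corollary \ref{C2}} --- Let $\mu\in\cM(E)$. Since $\mu(E)>0$, Lemma \ref{Ldim}(a) gives $\delta(\mu)\geq m-2-s$ in case (a), and $\delta(\mu)>0$ in case (b). Statement (c) is Lemma \ref{Ldim}(b). \bbox

\end{document}
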